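# A short proof of the Bellavita–Nicolau–Stylogiannis theorem on vanishing Carleson measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Nicolau and Stylogiannis proved that every finite positive measure on the unit disc becomes a vanishing Carleson measure after multiplication by the modulus of a bounded outer function with boundary values in VMO. We prove their theorem in full, including its BMO and VMO conclusions for the logarithm. The outer function is given by an explicit formula, and the verification takes about a page. It uses no stopping times and no dyadic squares.

## 1. The theorem and previous work

Let $\mathbb D$ be the unit disc, $\mathbb T$ the unit circle, and $m$ normalized arc length. For an arc $I\subset\mathbb T$, write $|I|=m(I)$ and
$$Q(I)=\{r\xi:\ \xi\in I,\ 1-|I|\le r<1\}.$$
A finite positive Borel measure $\mu$ on $\mathbb D$ is a *Carleson measure* if $\mu(Q(I))/|I|$ is bounded. It is a *vanishing Carleson measure* if this ratio tends to $0$ as $|I|\to0$. Since $\mu$ is finite, the second condition implies the first.

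The mean oscillation of $h\in L^1(\mathbb T)$ on $I$ is $|I|^{-1}\int_I|h-h_I|\,dm$, where $h_I$ is the average of $h$ on $I$. Its supremum over all arcs is $\|h\|_*$. We write $h\in\mathrm{BMO}$ if $\|h\|_*<\infty$, and $h\in\mathrm{VMO}$ if the mean oscillation tends to $0$ as $|I|\to0$. Functions in the Hardy spaces $H^p$ are identified with their boundary values, and $\mathrm{QA}=H^\infty\cap\mathrm{VMO}$.

**Theorem 1** (Bellavita–Nicolau–Stylogiannis [1, Theorem 1]). *Let $\mu$ be a finite positive Borel measure on $\mathbb D$.*

*(a) If $\mu$ is a Carleson measure, there is an outer function $E\in\mathrm{QA}$ with $\log|E|\in\mathrm{VMO}$ such that $|E|\mu$ is a vanishing Carleson measure.*

*(b) In general, there is an outer function $E\in\mathrm{QA}$ with $\log|E|\in\mathrm{BMO}$ such that $|E|\mu$ is a vanishing Carleson measure.*

This result was inspired by, and implies, Wolff's theorem [6] that every $f\in L^\infty(\mathbb T)$ is multiplied into VMO by some outer function in QA. It is also shown in [1] that BMO cannot be replaced by VMO in (b).

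The only earlier proof of Theorem 1 that I know is the one in [1]. It splits $\mu$ into two measures carried by alternating annuli, and selects maximal dyadic squares of high density for each. Part (a) then rests on a BMO construction of Garnett and Jones [4]. Part (b) needs infinitely many further generations of stopping squares, packing estimates, and the Garnett–Jones lemma on sums of adapted functions. It ends by applying (a) to a new measure and invoking the Carleson measure characterizations of BMO and VMO.

**What is new.** The main contribution is the proof in Section 3. From one sequence $F_n$ of Herglotz-type integrals of $\mu$, and the numbers $\delta_n=2^{-n^3-n}$, we form
$$A=\prod_{n\ge1}\Bigl(1+\frac{F_n}{\delta_n}\Bigr)^{-1/n^2},\qquad B=1+\sum_{n\ge1}F_n .$$
Then $E=A$ proves (a), and $E=A/B$ proves (b). Apart from cutting $\mu$ into annuli, none of the machinery above is needed. Nor do we use Wolff's theorem, the John–Nirenberg inequality, maximal functions or duality. All the prerequisites are in Section 2.

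Section 4 contains two by-products, which play no part in the proof. One is a characterization of the measures that satisfy the conclusion of (a), which appears to be new. The other is a short proof of Wolff's theorem.

**Borrowed ideas.** Building a VMO function as $\sum n^{-2}f_n$, with $f_n$ continuous, bounded in BMO and of size $n^3$ on a small set, is an idea used in [1, §2] and credited there to Wolff. Removing oscillation by multiplying by a second outer function is also from [1, 6]. The lemma below is classical (see [3, Ch. VI], and [2] for a real-variable analogue). Sums of analytic functions with positive real part are familiar from Fatou's construction of peak functions.

## 2. Elementary facts

**VMO.** The mean oscillation of $h$ on $I$ is within a factor $2$ of the average of $|h(\xi)-h(\eta)|$ over $I\times I$. The following facts are immediate from this and the definition:

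- VMO contains the continuous functions.
- VMO is closed under convergence in $\|\cdot\|_*$, and hence under uniform convergence.
- A Lipschitz function of a VMO function is in VMO.
- The product of two bounded VMO functions is in VMO.

**Outer functions.** If $g\in H^2$ and $g(0)$ is real, then $g(z)=\int_{\mathbb T}\frac{\xi+z}{\xi-z}\operatorname{Re}g(\xi)\,dm(\xi)$. Thus $e^{-g}$ is outer.

**A test function.** Let $P_w(\xi)=(1-|w|^2)/|1-\bar w\xi|^2$ be the Poisson kernel. For an arc $I$ with centre $\zeta$, put
$$a_I=(1-|I|)\zeta,\qquad k_I(z)=\frac{1-|a_I|^2}{(1-\overline{a_I}z)^2}.$$
On $\mathbb T$ we have $|k_I|=P_{a_I}$. On $I\cup Q(I)$ we have $|1-\overline{a_I}z|\le(\pi+2)|I|\le 6|I|$. Hence
$$\int_{\mathbb T}|k_I|\,dm=1,\qquad |k_I|\ge\frac1{36|I|}\quad\text{on } I\cup Q(I).\tag{1}$$

**Lemma.** *Let $G$ be analytic in $\mathbb D$, with $\operatorname{Re}G\ge1$ and $G(0)\in[1,2]$. Then the principal logarithm $g=\log G$ satisfies $\|g\|_{H^2}+\|g\|_*\le C$, where $C$ is an absolute constant.*

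*Proof.* Since $|\operatorname{Im}g|<\pi/2$, Parseval's identity gives $g\in H^2$. Fix $a\in\mathbb D$ and put $h=g-g(a)$. Then $\int h^2P_a\,dm=h(a)^2=0$. Taking real parts gives
$$\int_{\mathbb T}|g-g(a)|^2P_a\,dm=2\int_{\mathbb T}(\operatorname{Im}h)^2P_a\,dm\le2\pi^2 .$$
The choice $a=0$ bounds $\|g\|_{H^2}$. The choice $a=a_I$ and (1) give $|I|^{-1}\int_I|g-g(a_I)|^2\,dm\le72\pi^2$, which bounds $\|g\|_*$. ∎

## 3. Proof of Theorem 1

Put $\delta_n=2^{-n^3-n}$. Since $\mu$ is finite, there are radii $0<r_1<r_2<\cdots$ tending to $1$ with $n\,\mu\{|w|\ge r_n\}\le\delta_n$. Define
$$R_n=\{r_n\le|w|<r_{n+1}\},\qquad F_n(z)=n\int_{R_n}\frac{1+\bar wz}{1-\bar wz}\,d\mu(w).$$
Each $F_n$ is analytic in a neighbourhood of $\overline{\mathbb D}$, and
$$\operatorname{Re}F_n\ge0\ \text{ on }\overline{\mathbb D},\qquad 0\le F_n(0)\le\delta_n.\tag{2}$$
On the circle,
$$\operatorname{Re}F_n(\xi)=n\int_{R_n}P_w(\xi)\,d\mu(w).\tag{3}$$
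Put
$$B_N=1+\sum_{n=1}^NF_n,\qquad B=1+\sum_{n=1}^\infty F_n .$$
The series converges locally uniformly in $\mathbb D$, because $|F_n(z)|\le2\delta_n/(1-|z|)$. By (2), $\operatorname{Re}B_N\ge1$, $\operatorname{Re}B\ge1$ and $B(0)\in[1,2]$.

**Step 1. The measure $|B|^{-1}\mu$ is a vanishing Carleson measure.**

Let $I$ be an arc. The Poisson formula for $k_I/B_N$ gives
$$\Bigl|\frac{k_I(w)}{B_N(w)}\Bigr|\le\int_{\mathbb T}\Bigl|\frac{k_I}{B_N}\Bigr|P_w\,dm,\qquad w\in\mathbb D .$$
Integrate in $w$ and use (3) and (1):
$$\sum_{n=1}^N n\int_{R_n}\Bigl|\frac{k_I}{B_N}\Bigr|\,d\mu\le\int_{\mathbb T}|k_I|\,\frac{\operatorname{Re}B_N-1}{|B_N|}\,dm\le1 .$$
By Fatou's lemma, $\sum_{n\ge1} n\int_{R_n}|k_I/B|\,d\mu\le1$. If $|I|\le1-r_j$, then $Q(I)\subset\bigcup_{n\ge j}R_n$, so (1) yields
$$\frac1{|I|}\int_{Q(I)}\frac{d\mu}{|B|}\le\frac{36}{j}.$$

**Step 2. The function $A$.**

Define
$$L=\sum_{n=1}^\infty\frac1{n^2}\log\Bigl(1+\frac{F_n}{\delta_n}\Bigr),\qquad A=e^{-L}.$$
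By (2) and the lemma, the series converges in $H^2$ and in $\|\cdot\|_*$. Its terms are continuous on $\overline{\mathbb D}$, so $L\in\mathrm{VMO}$. They have nonnegative real part, and $e^{-s}$ is Lipschitz on $\{\operatorname{Re}s\ge0\}$. Therefore
$$A\text{ is outer},\qquad |A|\le1,\qquad A\in\mathrm{QA},\qquad \log|A|=-\operatorname{Re}L\in\mathrm{VMO}.$$

We claim that for every $N\ge1$, at every point of $\mathbb D$,
$$\text{either}\quad |A|\le2^{-N}\quad\text{or}\quad\sum_{n>N}|F_n|\le2^{-N}.\tag{4}$$
If the second inequality fails at $z$, then $|F_n(z)|>2^{-n}$ for some $n>N$. Since $\operatorname{Re}F_n\ge0$, we get $|1+F_n(z)/\delta_n|\ge|F_n(z)|/\delta_n>2^{n^3}$. Keeping only the $n$th term of $\operatorname{Re}L$ gives
$$|A(z)|\le|1+F_n(z)/\delta_n|^{-1/n^2}<2^{-n}.$$
This proves (4).

**Step 3. Proof of (a), with $E=A$.**

Suppose that $\mu(Q(I))\le K|I|$ for all $I$. Put $M_N=1+\|B_N\|_\infty$. By (4), at each point either $|A|\le2^{-N}$ or $|B|\le M_N$. Since $|A|\le1$, in both cases
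$$|A|\le2^{-N}+\frac{M_N}{|B|}.$$
Step 1 now gives
$$\limsup_{|I|\to0}\frac1{|I|}\int_{Q(I)}|A|\,d\mu\le2^{-N}K .$$
As $N$ is arbitrary, $|A|\mu$ is a vanishing Carleson measure. The other required properties of $A$ were proved in Step 2.

**Step 4. Proof of (b), with $E=A/B$.**

By the lemma, $\log B\in H^2\cap\mathrm{BMO}$. Hence $E=e^{-L-\log B}$ is outer and $\log|E|\in\mathrm{BMO}$. Since $|E|\le1/|B|\le1$, the function $E$ is bounded, and $|E|\mu$ is a vanishing Carleson measure by Step 1.

It remains to show that $E\in\mathrm{VMO}$. Each $A/B_N$ is in VMO, because $1/B_N$ is continuous on $\overline{\mathbb D}$. Using $|A|\le1$, $|B|\ge1$, $|B_N|\ge1$ and then (4), we obtain
$$\Bigl|\frac AB-\frac A{B_N}\Bigr|\le\min\bigl(2|A|,\ |B-B_N|\bigr)\le2^{1-N}\quad\text{on }\mathbb D .$$
So $E$ is a uniform limit of functions in QA, and $E\in\mathrm{QA}$. This completes the proof of Theorem 1. ∎

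*Remark.* The formulas give a little more than was stated. In both parts, $\|\log E\|_*$ and $\|\arg E\|_\infty$ are bounded by absolute constants. In (a), $\arg E=-\operatorname{Im}L$ extends continuously to $\overline{\mathbb D}$, since its series converges uniformly.

## 4. Two by-products

### The exact range of part (a)

The *balayage* of $\mu$ is the function $S\mu(\xi)=\int_{\mathbb D}P_w(\xi)\,d\mu(w)$ on $\mathbb T$.

**Theorem 2.** *A finite positive Borel measure $\mu$ on $\mathbb D$ satisfies the conclusion of Theorem 1(a) if and only if $S\mu\in L^p(\mathbb T)$ for every $p<\infty$.*

*Proof of sufficiency.* By dominated convergence, the balayage of $\mu|_{\{|w|\ge r\}}$ tends to $0$ as $r\to1$ in each $L^p$, $p<\infty$. So we can choose $r_n\uparrow1$ such that, with $R_n$ defined as before, the functions $u_n=S(\mu|_{R_n})$ satisfy
$$\int_{\mathbb T}(2^nu_n)^{n^2}\,dm\le1.$$
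Each $u_n$ is smooth. Hence there is $G_n$, analytic in $\mathbb D$ and continuous on $\overline{\mathbb D}$, with $\operatorname{Re}G_n=1+(2^nu_n)^{n^2}$ on $\mathbb T$ and $G_n(0)\in[1,2]$.

As in Step 2, $E=\exp(-\sum n^{-2}\log G_n)$ is an outer function in QA, with $\log|E|\in\mathrm{VMO}$ and $|E|\le|G_n|^{-1/n^2}$ for every $n$. The Poisson formula for $k_IG_n^{-1/n^2}$ gives
$$\int_{R_n}|k_IE|\,d\mu\le\int_{\mathbb T}|k_I|\,|G_n|^{-1/n^2}u_n\,dm\le2^{-n}.$$
By (1), $\int_{Q(I)}|E|\,d\mu\le36\cdot2^{1-j}|I|$ whenever $|I|\le1-r_j$.

*Proof of necessity.* This is a standard duality argument (compare [5]). It uses three classical results, all found in [3]:

- If $h\in\mathrm{VMO}$ is real, then $e^{h}\in L^p$ for all $p<\infty$. This follows from the John–Nirenberg inequality.
- If $\nu$ is a Carleson measure, then $\int|f|\,d\nu\le C_\nu\|f\|_{H^1}$ for all $f\in H^1$ (Carleson).
- The Herglotz integral $\varphi\mapsto\int\frac{\xi+z}{\xi-z}\varphi(\xi)\,dm(\xi)$ is bounded from $L^q$ to $H^q$ for $1<q<\infty$ (M. Riesz).

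Let $E$ be as in Theorem 1(a), and let $p,q\in(1,\infty)$ be conjugate exponents. Since $E$ is outer, the first result gives $1/E\in H^p$. Let $\varphi\ge0$ be bounded, with Herglotz integral $f$. The other two results give
$$\int_{\mathbb T}\varphi\,S\mu\,dm=\int_{\mathbb D}\operatorname{Re}f\,d\mu\le\int_{\mathbb D}|f/E|\,|E|\,d\mu\le C\|1/E\|_{H^p}\|f\|_{H^q}\le C'\|\varphi\|_{L^q}.$$
Hence $S\mu\in L^p$. ∎

This class is strictly larger than the class of Carleson measures. The measure with mass $j2^{-j}$ at $1-2^{-j}$ for each $j\ge1$ is not Carleson. However, $\|P_w\|_{L^p}\le(2/(1-|w|))^{1-1/p}$, so $\|S\mu\|_{L^p}\le2\sum_j j2^{-j/p}<\infty$ for $1\le p<\infty$.

### Wolff's theorem

**Corollary** (Wolff [6]). *For every $f\in L^\infty(\mathbb T)$ there is an outer function $A\in\mathrm{QA}$ with $Af\in\mathrm{VMO}$.*

*Proof.* Assume $|f|\le1$. Choose continuous functions $s_0,s_1,\dots$ with $|s_n|\le1$ and $\|f-s_n\|_{L^1}<\delta_{n+1}/2$. Then $s_n\to f$ almost everywhere, and $\|s_n-s_{n-1}\|_{L^1}<\delta_n$. By the Weierstrass theorem, there are polynomials $F_n$ satisfying (2) with $\operatorname{Re}F_n\ge|s_n-s_{n-1}|$ on $\mathbb T$.

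Step 2 applies unchanged to these $F_n$, and (4) passes to radial limits almost everywhere. Since $|f-s_N|\le\min(2,\sum_{n>N}|F_n|)$ almost everywhere, we get $\|Af-As_N\|_\infty\le2^{1-N}$. Each $As_N$ is in VMO, so $Af\in\mathrm{VMO}$. ∎

## References

1. C. Bellavita, A. Nicolau and G. Stylogiannis, *Carleson measures, vanishing mean oscillation and critical points*, arXiv:2509.26338 (2025).
2. R. R. Coifman and R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980), 249–254.
3. J. B. Garnett, *Bounded Analytic Functions*, revised first edition, Graduate Texts in Mathematics 236, Springer, 2007.
4. J. B. Garnett and P. W. Jones, *The distance in BMO to $L^\infty$*, Ann. of Math. 108 (1978), 373–393.
5. D. H. Luecking, *Embedding derivatives of Hardy spaces into Lebesgue spaces*, Proc. London Math. Soc. (3) 63 (1991), 595–619.
6. T. H. Wolff, *Two algebras of bounded functions*, Duke Math. J. 49 (1982), 321–328.
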